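\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iy}{\int_{-1}^1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]

\title{\bf A short proof of the blow-up rate for a non-scaling invariant semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the equation
$$\partial_t^2u-\partial_x^2u=|u|^{p-1}u\log^a(2+u^2),\qquad p>1,\quad a\in\R,$$
Hamza and Zaag constructed a Lyapunov functional in similarity variables at every non characteristic point, and deduced that the solution blows up there at the rate of the associated ODE. We give a short, self-contained proof of both results, for all $p$ and $a$. One energy inequality and d'Alembert's formula show that the supremum $M$ of the rescaled solution satisfies $M\le K\log^\nu(e+M)$. This gives the sharp pointwise bound directly, and the two results follow from it. No preliminary polynomial estimate, covering lemma or interpolation inequality is used.
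\end{abstract}

\section{Introduction}

We are concerned with finite time blow-up for the problem
\begin{equation}\label{gen}
\left\{
\begin{array}{l}
\partial_t^2u=\partial_x^2u+f(u),\qquad x\in\R,\quad t\ge0,\\[4pt]
(u,\partial_tu)(\cdot,0)\in H^1_{loc,u}(\R)\times L^2_{loc,u}(\R),
\end{array}
\right.
\end{equation}
where the subscript denotes uniformly local spaces, and
\[
f(u)=|u|^{p-1}u\log^a(2+u^2),\qquad F(u)=\int_0^uf(v)\dd v,\qquad p>1,\quad a\in\R.
\]
A blow-up solution lives on its maximal influence domain $D=\{(x,t)\mid 0\le t<T(x)\}$, where $T$ is $1$-Lipschitz (see Alinhac \cite{Al}). The graph $\Gamma$ of $T$ is the blow-up graph. From the Cauchy theory we use only uniqueness, the maximality of $D$, and the fact that $(u,\partial_tu)$ is continuous in time with values in $H^1\times L^2$, locally in $D$. In particular, $u$ is continuous on $D$. With $I(x,r)=(x-r,x+r)$, it satisfies d'Alembert's formula
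\begin{equation}\label{dal}
\begin{split}
u(x,t)={}&\frac{u(x+t-t_*,t_*)+u(x-t+t_*,t_*)}2+\frac12\int_{I(x,t-t_*)}\partial_tu(x',t_*)\dd x'\\
&+\frac12\int_{t_*}^t\int_{I(x,t-t')}f(u(x',t'))\dd x'\dd t',\qquad 0\le t_*\le t<T(x).
\end{split}
\end{equation}
We call $x_0$ non characteristic when, for some $\delta_0\in(0,1)$ and $t_0\in[0,T(x_0))$,
\begin{equation}\label{nonchar}
\{(x,t)\mid t_0\le t<T(x_0)-\delta_0|x-x_0|\}\subset D.
\end{equation}

\medskip

When $a=0$, Antonini and Merle \cite{AM} found a Lyapunov functional in similarity variables. Merle and Zaag \cite{MZ03,MZ05} used it to show that the blow-up rate at non characteristic points is that of the ODE, and they treated characteristic points in \cite{MZ07}. Lower order perturbations of the pure power were handled by Hamza and Zaag \cite{HZ12} and by Hamza and Saidi \cite{HS}.

When $a\ne0$, the equation has no scaling invariance, and the rate of the ODE $v''=f(v)$ with blow-up time $\tau$ becomes
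\[
\psi_\tau(t)=(\tau-t)^{-\frac2{p-1}}\big(-\log(\tau-t)\big)^{-\frac a{p-1}}.
\]
Hamza and Zaag \cite{HZ20} obtained a Lyapunov functional for \eqref{gen} and proved that this is also the rate of $u$ at non characteristic points. Their method was extended to higher dimensions in \cite{HZ21}, to a $\log\log$ factor by Roy and Zaag \cite{RZ}, and to the conformal exponent with $a<0$ by Hamza \cite{H26}. Recently, Hamza and Zaag \cite{HZ26} found a direct construction of a Lyapunov functional, valid at characteristic points too, but restricted to $a<0$. To our knowledge, every proof covering $a>0$ follows the scheme of \cite{HZ20}. Our purpose is to replace that scheme by a shorter one, valid for all $a\in\R$.

\medskip

Given a vertex $(\xi,\tau)$ with $0<\tau\le T(\xi)$, the similarity variables of \cite{HZ20} are
\begin{equation}\label{scaling}
y=\frac{x-\xi}{\tau-t},\qquad s=-\log(\tau-t),\qquad u(x,t)=\psi_\tau(t)\,w_{\xi,\tau}(y,s).
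\end{equation}
We put
\[
\alpha=\frac2{p-1},\qquad \rho(y)=(1-y^2)^\alpha,\qquad \phi(s)=e^{\alpha s}s^{-\frac a{p-1}},\qquad b(s)=\frac{\phi'(s)}{\phi(s)}=\alpha-\frac a{(p-1)s},
\]
so that $\psi_\tau(t)=\phi(s)$, and we rescale the nonlinearity by
\[
g(z,s)=e^{-2s}\phi^{-1}f(\phi z),\qquad G(z,s)=\int_0^zg(z',s)\dd z'=e^{-2s}\phi^{-2}F(\phi z)\ge0.
\]
For $w=w_{\xi,\tau}$, the chain rule gives
\begin{equation}\label{chain}
\partial_xu=e^s\phi\,\partial_yw,\qquad \partial_tu=e^s\phi\,(\partial_sw+y\partial_yw+bw),
\end{equation}
and \eqref{gen} becomes, for $|y|<1$,
\begin{equation}\label{A}
\partial_s^2w=\frac1\rho\partial_y\big(\rho(1-y^2)\partial_yw\big)-\alpha(\alpha+1)w-(2\alpha+1)\partial_sw-2y\partial_y\partial_sw+g(w,s)+R,
\end{equation}
where $R=2(\alpha-b)(\partial_sw+y\partial_yw)+(\alpha^2+\alpha-b^2-b-b')w$ has coefficients of size $O(1/s)$.

\medskip

The letter $C$ stands for positive constants depending only on $p$ and $a$. The number $S\ge3$ also depends only on $p$ and $a$. It will be increased finitely many times, which does not affect the constants $C$, and from the start we require
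\begin{equation}\label{S}
\phi(s)\ge1,\qquad \tfrac34\alpha\le b(s)\le2\alpha,\qquad \tfrac3s\le\alpha\qquad\text{for }s\ge S.
\end{equation}
Given a non characteristic point $x_0$, we set $\delta=(1+\delta_0)/2$ and fix any time $t_2$ such that
\begin{equation}\label{t2}
t_0<t_2<T(x_0),\qquad T(x_0)-t_2\le e^{-S}.
\end{equation}
For $T_0\in(t_2,T(x_0)]$, let
\[
\cK(T_0)=\{(\xi,\tau)\mid t_2<\tau\le T_0-\delta|\xi-x_0|\}.
\]
The closure of $\cK(T_0)$ contains the backward light cone of each of its points, cut at $t=t_2$. By \eqref{nonchar}, this closure lies in the interior of $D$, except for the point $(x_0,T(x_0))$ when $T_0=T(x_0)$. The letter $K$ stands for positive constants depending only on $p$, $a$, $\delta_0$, $T(x_0)-t_2$ and an upper bound for
\[
\|(u(t_2),\partial_tu(t_2))\|_{H^1\times L^2(I(x_0,(T(x_0)-t_2)/\delta))}.
\]

Everything will follow from the next estimate.

\begin{thm}[Uniform bound]\label{tb}
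Let $u$ be a solution of \eqref{gen} with blow-up graph $\Gamma$, let $x_0$ be non characteristic, and let $t_2$ satisfy \eqref{t2}. Then, for every $(\xi,\tau)\in\cK(T(x_0))$,
\[
|w_{\xi,\tau}(y,s)|\le K\qquad\text{for }|y|<1,\quad s\ge-\log(\tau-t_2).
\]
\end{thm}

The main theorem of \cite{HZ20} concerns the functionals
\begin{align}
E(s)&=\iy\Big(\frac12(\partial_sw)^2+\frac12(\partial_yw)^2(1-y^2)+\frac{p+1}{(p-1)^2}w^2-G(w,s)\Big)\rho\dd y,\nonumber\\
L(w(s),s)&=\exp\Big(\frac{p+3}{\sqrt s}\Big)\Big(E(s)-\frac1{s\sqrt s}\iy w\,\partial_sw\,\rho\dd y\Big)+\theta e^{-s}.\label{L}
\end{align}
There, $\theta$ is a large constant. Here, any $\theta\ge0$ is allowed.

\begin{thm}[Lyapunov functional]\label{tl}
Let $u$ be a solution of \eqref{gen} with blow-up graph $\Gamma$, and let $x_0$ be non characteristic. There is $t_1\in[0,T(x_0))$ such that, whenever $T_0\in(t_1,T(x_0)]$ and $s\ge-\log(T_0-t_1)$, the function $w=w_{x_0,T_0}$ satisfies
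\[
L(w(s+1),s+1)-L(w(s),s)\le-\frac2{p-1}\int_s^{s+1}\iy(\partial_sw)^2\frac\rho{1-y^2}\dd y\dd s'.
\]
\end{thm}

We also recover the blow-up rate, for the sake of which $L$ was introduced.

\begin{thm}[Blow-up rate]\label{tr}
There is $\eps_0=\eps_0(p,a)>0$ such that the following holds under the hypotheses of Theorem \ref{tb}.

i) For $s\ge-\log(T(x_0)-t_2)$, the function $w=w_{x_0,T(x_0)}$ satisfies
\[
\eps_0\le\|w(s)\|_{H^1(-1,1)}+\|\partial_sw(s)\|_{L^2(-1,1)}\le K.
\]

ii) For $t\in[t_2,T(x_0))$ and $r=T(x_0)-t$,
\begin{equation}\label{rate}
\eps_0\le\frac{\|u(t)\|_{L^2(I(x_0,r))}+r\|\partial_tu(t)\|_{L^2(I(x_0,r))}+r\|\partial_xu(t)\|_{L^2(I(x_0,r))}}{\sqrt r\;\psi_{T(x_0)}(t)}\le K.
\end{equation}
\end{thm}

\begin{nb}
Theorems \ref{tl} and \ref{tr} are Theorems 3 and 4 in the arXiv version of \cite{HZ20}. The starting time used there is $t_2=T(x_0)-\min(e^{-\widehat S_2},T(x_0)/4)$ with $\widehat S_2$ large, and it satisfies \eqref{t2}. Like these two theorems, our argument is one-dimensional. We make no claim about the higher dimensional estimates of \cite{HZ20,HZ21}.
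\end{nb}

We now compare the two proofs. In \cite{HZ20}, a first functional and a blow-up criterion bound time averages of the energy norm by a power of $s$. A covering argument, a space-time Sobolev embedding and a second covering turn this into a polynomial $L^\infty$ bound. That bound and a two-term expansion of $F$ give Theorem \ref{tl}. Theorem \ref{tr} then requires another blow-up criterion and an adaptation of the analysis of \cite{MZ03,MZ05}.

We go to the sharp bound at once, in three steps. Let $M$ be the supremum of $|w_{\xi,\tau}|$ over the vertices in $\cK(T_0)$, where $T_0<T(x_0)$. It is obviously finite.
\begin{itemize}
\item We replace $s^{-3/2}$ in \eqref{L} by a free function $\eps(s)$. It has to dominate the error caused by the lack of scaling, whose integral in $s$ is only of order $\log\log M$. Adding a bump to $\eps$, we read off from the dissipation a bound on time averages of the potential energy by a power of $\log M$.
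\item D'Alembert's formula turns this averaged, weighted bound into a pointwise bound at $y=0$.
\item Every point lies at $y=0$ for a suitable vertex. Hence $M$ is bounded by a power of its own logarithm, and so by a constant.
\end{itemize}

\begin{nb}
Several ingredients are borrowed. The multipliers $\rho\,\partial_sw$ and $\rho w$ and the Hardy inequality of Section \ref{s21} come from \cite{AM,MZ03}. Corrections of the energy by $\eps(s)\int w\,\partial_sw\,\rho$, with particular functions $\eps$, appear in \cite{HZ12,HS,HZ20}. Lowering the vertex to obtain a sign at $s=\infty$ is the idea behind the blow-up criterion of \cite{AM}; see also \cite{MZ07,HZ26}. The cancellation in Lemma \ref{lg} was found in \cite{HZ20}, and the splitting at a negative power of $s$ in its proof appears in \cite{HZ26}. The lower bound in Theorem \ref{tr} follows the idea of \cite{MZ05}. D'Alembert's formula is a classical tool for blow-up problems with a positive source term; see \cite{CF,AMZ}. What we add is the three-step argument above.
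\end{nb}

Section \ref{s2} contains the energy inequality and the proof of Theorem \ref{tb}. Theorems \ref{tl} and \ref{tr} are deduced in Section \ref{s3}. The elementary bounds on $g$ and $G$ are proved in the appendix.

\section{A uniform bound for the solution of equation \eqref{A}}\label{s2}

This section proves Theorem \ref{tb}. In its first two subsections, $w=w_{\xi,\tau}$ with $(\xi,\tau)\in\cK(T(x_0))$, and $s_0\ge-\log(\tau-t_2)$ and $m\ge1$ are numbers such that
\begin{equation}\label{hyp}
\sup\{|w(y,s)|\ :\ |y|<1,\ s\ge s_0\}<e^m.
\end{equation}
Note that $s_0\ge S$. We use the following functions of $s$:
\begin{gather*}
Q=\iy\big((\partial_sw)^2+(1-y^2)(\partial_yw)^2+\alpha(\alpha+1)w^2\big)\rho\dd y,\qquad P=\iy G(w,s)\rho\dd y,\\
N=Q+P,\qquad J=\iy w\,\partial_sw\,\rho\dd y,\qquad \cD=\iy(\partial_sw)^2\frac\rho{1-y^2}\dd y.
\end{gather*}
Thus $E=\frac12Q-P$. We also set
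\begin{equation}\label{omega}
q=\frac{p+3}2,\qquad c_0=\frac q2-1=\frac{p-1}4,\qquad \omega_m(s)=\frac{m+\log s}{s(m+s)}.
\end{equation}
The function $\omega_m$ measures the lack of scaling invariance at amplitudes below $e^m$; see \eqref{g3}. For $s\ge3$, it satisfies
\begin{equation}\label{om1}
s^{-2}\le\omega_m(s)\le s^{-1},\qquad |\omega_m'(s)|\le\frac3s\,\omega_m(s).
\end{equation}
Its integral grows only logarithmically with $m$:
\begin{equation}\label{om2}
\int_1^\infty\omega_m\dd s\le\int_1^\infty\Big(\frac m{s(m+s)}+\frac{\log s}{s^2}\Big)\dd s=\log(1+m)+1.
\end{equation}

\subsection{Energy estimates}\label{s21}

\begin{lem}\label{len}
Assume \eqref{hyp}, and that $w$ is $C^2$ up to $y=\pm1$. Then, for $s\ge s_0$,
\begin{align}
E'&\le-2\alpha\cD+\frac Cs\sqrt{\cD N}+C\omega_mN,\label{dE}\\
J'+qE&\ge c_0N-C\sqrt{\cD N}-\frac CsN.\label{dJ}
\end{align}
\end{lem}

\begin{proof}
The integrations by parts below use $\rho(\pm1)=0$ and
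\begin{equation}\label{yrho}
(y\rho)'=(2\alpha+1)\rho-\frac{2\alpha\rho}{1-y^2}.
\end{equation}
Let $X=\iy w^2\frac\rho{1-y^2}\dd y$. Integrating \eqref{yrho} against $w^2$, we get
\[
2\alpha X=\iy\big((2\alpha+1)w^2+2yw\,\partial_yw\big)\rho\dd y\le CQ+2\sqrt{XQ}.
\]
This gives the first inequality below, and the second is clear from the form of $R$:
\begin{equation}\label{hardy}
\iy w^2\frac\rho{1-y^2}\dd y\le CQ,\qquad \iy R^2(1-y^2)\rho\dd y\le\frac C{s^2}Q.
\end{equation}
Testing \eqref{A} with $\rho\,\partial_sw$ yields
\[
E'=-2\alpha\cD+\iy R\,\partial_sw\,\rho\dd y-\iy(\partial_sG)(w,s)\rho\dd y.
\]
So \eqref{dE} follows from the Cauchy--Schwarz inequality, \eqref{hardy} and \eqref{g3}. Testing \eqref{A} with $\rho w$ yields
\begin{align*}
J'={}&2\iy(\partial_sw)^2\rho\dd y-Q+\iy w\,g(w,s)\rho\dd y\\
&+\iy\partial_sw\Big(2y\partial_yw+(2\alpha+1)w-\frac{4\alpha w}{1-y^2}\Big)\rho\dd y+\iy Rw\rho\dd y.
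\end{align*}
By \eqref{g1}, the first line is at least $-Q+(q+c_0)P-Ce^{-2s}Q$. By the Cauchy--Schwarz inequality and \eqref{hardy}, the second is at least $-C\sqrt{\cD Q}-CQ/s$. Adding $qE=(1+c_0)Q-qP$, we obtain \eqref{dJ}.
\end{proof}

\subsection{A family of decreasing functionals for equation \eqref{A}}

For a positive, integrable, Lipschitz function $\eps$ on $[s_0,\infty)$, define
\[
L_\eps(s)=\exp\Big(q\int_s^\infty\eps(s')\dd s'\Big)\big(E(s)-\eps(s)J(s)\big).
\]

\begin{prop}\label{pmono}
There are $A>0$ and $\eta\in(0,\alpha]$, depending only on $p$ and $a$, with the following property. If \eqref{hyp} holds and
\begin{equation}\label{adm}
A\omega_m\le\eps\le\eta,\qquad|\eps'|\le\alpha\eps\qquad\text{a.e. on }[s_0,\infty),
\end{equation}
then, for $s_2\ge s_1\ge s_0$,
\begin{equation}\label{mono}
L_\eps(s_2)-L_\eps(s_1)\le-\int_{s_1}^{s_2}\Big(\alpha\cD+\frac{c_0}2\eps N\Big)\dd s.
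\end{equation}
\end{prop}

\begin{proof}
Suppose first that $w$ is $C^2$, and let $H=E-\eps J$. Using Lemma \ref{len} and $|J|\le C\sqrt{\cD N}$, then Young's inequality and $s^{-2}\le\omega_m$, we find
\begin{align*}
H'-q\eps H&=E'-\eps(J'+qE)+(q\eps^2-\eps')J\\
&\le-2\alpha\cD-c_0\eps N+C\Big(\eps+\frac1s\Big)\sqrt{\cD N}+C\Big(\omega_m+\frac\eps s\Big)N\\
&\le-\alpha\cD-c_0\eps N+C(\eps^2+\omega_m)N.
\end{align*}
The last term is at most $C(\eta+A^{-1})\eps N$. We fix $\eta$ and $A$ so that $C(\eta+A^{-1})\le c_0/2$. Multiplying by $\exp(q\int_s^\infty\eps)\ge1$ and integrating, we get \eqref{mono}.

In general, mollify $u$ in $(x,t)$ near the compact trapezoid corresponding to $[-1,1]\times[s_1,s_2]$. This gives smooth functions $w_n$ such that $(w_n,\partial_sw_n)\to(w,\partial_sw)$ in $C([s_1,s_2];H^1\times L^2)$. In particular, $|w_n|<e^m$ for large $n$. Since $u$ is continuous, $w_n$ solves \eqref{A} with an additional source $h_n$ which tends to $0$ uniformly. The computation above applies to $w_n$, with the additional term $\iy h_n(\partial_sw_n-\eps w_n)\rho\dd y$, which tends to $0$ uniformly in $s$. Letting $n\to\infty$, with Fatou's lemma for the integral of $\cD$, we obtain \eqref{mono}.
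\end{proof}

From now on, $S$ is so large that $A/S\le\eta/2$.

\subsection{Proof of Theorem \ref{tb}}

Fix $T_0\in(t_2,T(x_0))$. The constants below do not depend on $T_0$. The closure of $\cK(T_0)$ is a compact subset of $D$, so $u$ is bounded on it. As $\phi\ge1$, the number
\[
M=\sup\big\{|w_{\xi,\tau}(y,s)|\ :\ (\xi,\tau)\in\cK(T_0),\ |y|<1,\ s\ge-\log(\tau-t_2)\big\}
\]
is finite. Set $m=\log(e+M)$. In the first two steps, we fix $(\xi,\tau)\in\cK(T_0)$, write $w=w_{\xi,\tau}$ and $s_0=-\log(\tau-t_2)$, and fix $\sigma\ge s_0$. Then \eqref{hyp} holds.

\medskip

\noindent{\bf Step 1: Time averages of the potential energy.} Take
\[
\eps(s)=A\omega_m(s)+\frac\eta2\,e^{-\frac\alpha4|s-\sigma|}.
\]
This function satisfies \eqref{adm}, by \eqref{om1} and \eqref{S}. By \eqref{om2}, we have $\exp(q\int_{s_0}^\infty\eps)\le Cm^{qA}$. Since $\eps\le\alpha$, we have $\eps|J|\le Q/2$, and so
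\[
-P\le E-\eps J\le Q.
\]
The time $s_0$ corresponds to $t=t_2$, so \eqref{chain} gives $Q(s_0)\le K$. Hence $L_\eps(s_0)\le Km^{qA}$. On the other hand, $u$ is bounded in the light cone of $(\xi,\tau)$, so $P=e^{-2s}\phi^{-2}\iy F(u)\rho\dd y\to0$ as $s\to\infty$. Hence $\liminf_{s\to\infty}L_\eps(s)\ge0$. Now \eqref{mono}, with $s_1=s_0$ and $s_2\to\infty$, gives
\begin{equation}\label{pot}
\int_{s_0}^\sigma e^{-\frac\alpha4(\sigma-s)}P(s)\dd s\le Km^{qA}.
\end{equation}

\noindent{\bf Step 2: The bound at $y=0$.} We apply \eqref{dal} at the point $(\xi,\tau-e^{-\sigma})$, with $t_*=t_2$. The terms involving the data are bounded by $K$. In the variables \eqref{scaling}, we have $f(u)\dd x\dd t=\phi(s)g(w,s)\dd y\dd s$, and the triangle of integration becomes
\[
s_0<s<\sigma,\qquad |y|<1-h,\qquad\text{where }h=h(s)=e^{s-\sigma}.
\]
Divide by $\phi(\sigma)\ge1$. Since $\phi(s)/\phi(\sigma)\le h^{3\alpha/4}$ by \eqref{S}, we get
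\begin{equation}\label{centre0}
|w(0,\sigma)|\le K+\int_{s_0}^\sigma h^{3\alpha/4}\int_{|y|<1-h}|g(w,s)|\dd y\dd s.
\end{equation}
Where $|w|\le\rho^{-1/2}$, \eqref{g2} gives $|g|\le Cm^{|a|}\rho^{-p/2}$. Elsewhere, \eqref{g1} gives $|g|\le CG/|w|\le CG\rho^{1/2}$. Now $\rho\ge(1-|y|)^\alpha$ and $\alpha p/2=1+\alpha/2$. For $|y|<1-h$, we therefore have
\[
|g(w,s)|\le Cm^{|a|}(1-|y|)^{-1-\alpha/2}+Ch^{-\alpha/2}G(w,s)\rho.
\]
So the inner integral in \eqref{centre0} is at most $Ch^{-\alpha/2}(m^{|a|}+P(s))$. By \eqref{pot},
\begin{equation}\label{centre}
|w(0,\sigma)|\le K+C\int_{s_0}^\sigma e^{-\frac\alpha4(\sigma-s)}\big(m^{|a|}+P(s)\big)\dd s\le Km^\nu,\qquad\nu=|a|+qA.
\end{equation}

\noindent{\bf Step 3: Conclusion.} Take any $(\xi,\tau)$, $y$ and $s$ occurring in the definition of $M$, and let $(x,t)$ be the corresponding point. Put $\tau'=\tau-\delta(\tau-t)$. Since $|x-\xi|<\tau-t$, we have
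\[
t_2\le t<\tau'\le\tau-\delta|x-\xi|\le T_0-\delta|x-x_0|,
\]
so $(x,\tau')\in\cK(T_0)$. For this new vertex, the point $(x,t)$ has coordinates $(0,\sigma)$, with $\sigma=s-\log(1-\delta)$. By \eqref{S} and \eqref{centre},
\[
|w_{\xi,\tau}(y,s)|=\frac{\phi(\sigma)}{\phi(s)}\,|w_{x,\tau'}(0,\sigma)|\le(1-\delta)^{-2\alpha}Km^\nu.
\]
Taking the supremum, we obtain
\[
M\le K\log^\nu(e+M).
\]
As $M$ is finite, it is bounded by a constant $K$ which does not depend on $T_0$. This proves the theorem for the vertices with $\tau<T(x_0)-\delta|\xi-x_0|$. For the remaining ones, we let $\tau'\uparrow\tau$ in the inequality $|u(x,t)|\le K\psi_{\tau'}(t)$, which holds for $t\ge t_2$ and $|x-\xi|<\tau'-t$. \qed

\section{Proof of Theorem \ref{tl} and Theorem \ref{tr}}\label{s3}

By Theorem \ref{tb}, we can fix $m\in[1,K]$ such that \eqref{hyp} holds for all the functions $w_{x_0,T_0}$ with $T_0\in(t_2,T(x_0)]$, and all $s_0\ge-\log(T_0-t_2)$. The two subsections below are independent of each other.

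\subsection{The Lyapunov functional}

\begin{proof}[Proof of Theorem \ref{tl}]
Since $\omega_m(s)\le(m+\log s)/s^2$, there is $S_1\ge S$ such that $\eps(s)=s^{-3/2}$ satisfies \eqref{adm} on $[S_1,\infty)$. For this function, $q\int_s^\infty\eps=(p+3)/\sqrt s$, so that
\[
L(w(s),s)=L_\eps(s)+\theta e^{-s}.
\]
Let $t_1=\max(t_2,T(x_0)-e^{-S_1})$. If $T_0\in(t_1,T(x_0)]$, then $s_0=-\log(T_0-t_1)\ge S_1$, and Proposition \ref{pmono} applies to $w_{x_0,T_0}$. As $\alpha=\frac2{p-1}$ and $\theta e^{-s}$ is nonincreasing, the theorem follows from \eqref{mono} with $s_1=s$ and $s_2=s+1$.
\end{proof}

\subsection{The blow-up rate}

\begin{proof}[Proof of Theorem \ref{tr}]
Write $w=w_{x_0,T(x_0)}$ and $r=T(x_0)-t=e^{-s}$. By \eqref{chain}, the middle term of \eqref{rate} equals
\[
\|w\|_{L^2(-1,1)}+\|\partial_sw+y\partial_yw+bw\|_{L^2(-1,1)}+\|\partial_yw\|_{L^2(-1,1)}.
\]
This is comparable to the norm in i), with constants depending only on $p$. So it is enough to prove ii).

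\medskip

\noindent{\bf The upper bound.} Theorem \ref{tb} bounds the term containing $u$. Together with \eqref{g2}, it also gives $|f(u)|=e^{2s}\phi|g|\le Ke^{2s}\phi(s)$ in the light cone of $(x_0,T(x_0))$. Differentiating \eqref{dal}, we have
\[
(\partial_tu\pm\partial_xu)(x,t)=(\partial_tu\pm\partial_xu)(x\pm(t-t_2),t_2)+\int_{t_2}^tf\big(u(x\pm(t-t'),t')\big)\dd t'.
\]
For $x\in I(x_0,r)$, the segment of integration lies in that cone. As $\phi$ is increasing, the integral is bounded in absolute value by $K\int_S^se^{s'}\phi(s')\dd s'\le K\phi(s)/r$. Therefore
\[
\|(\partial_tu\pm\partial_xu)(t)\|_{L^2(I(x_0,r))}\le K+K\frac{\phi(s)}{\sqrt r}\le K\frac{\phi(s)}{\sqrt r},
\]
which is the required bound.

\medskip

\noindent{\bf The lower bound.} By \eqref{g2} with $m=1$, if $\lambda=\lambda(p,a)\in(0,1)$ is small and $S$ is large, then $|g(z,s)|\le\lambda/4$ for $|z|\le\lambda$ and $s\ge S$. Fix $t$ and put $B=\lambda\phi(s)$. The last bound reads
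\begin{equation}\label{small}
|f(v)|\le\frac B{4r^2}\qquad\text{for }|v|\le B.
\end{equation}
Suppose that the middle term of \eqref{rate} is less than $\eps_0$. If $\eps_0=\eps_0(p,a)$ is small enough, the embedding $H^1(-1,1)\subset L^\infty(-1,1)$ and the Cauchy--Schwarz inequality give
\[
\|u(t)\|_{L^\infty(I(x_0,r'))}+\|\partial_tu(t)\|_{L^1(I(x_0,r'))}<\frac B2
\]
for $r'=r$. Since $[x_0-r,x_0+r]\times\{t\}$ lies in the interior of $D$, the same holds for some $r'\in(r,2r)$.

Let $\tilde f$ be the continuous function equal to $f$ on $[-B,B]$ and constant on either side. It is globally Lipschitz. So the equation $\partial_t^2v=\partial_x^2v+\tilde f(v)$, with the same data as $u$ at time $t$, has a solution in the whole characteristic triangle of base $I(x_0,r')\times\{t\}$. This triangle has area less than $4r^2$, so d'Alembert's formula and \eqref{small} give $|v|\le B/2+B/2=B$. Thus $v$ solves the original equation, and extends $u$ to a neighbourhood of $(x_0,T(x_0))$. This contradicts the maximality of $D$.
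\end{proof}

\appendix

\section{An elementary lemma}

Recall that $q$, $c_0$ and $\omega_m$ are defined in \eqref{omega}.

\begin{lem}\label{lg}
If $S=S(p,a)$ is large enough, then for $s\ge S$ and $z\in\R$,
\begin{equation}\label{g1}
(q+c_0)G(z,s)-Ce^{-2s}z^2\le z\,g(z,s)\le CG(z,s).
\end{equation}
If, in addition, $m\ge1$ and $|z|\le e^m$, then
\begin{align}
|g(z,s)|&\le Cm^{|a|}|z|^p+Cs^{-2}|z|,\label{g2}\\
|\partial_sG(z,s)|&\le C\omega_m(s)\big(G(z,s)+z^2\big).\label{g3}
\end{align}
\end{lem}

\begin{proof}
By l'H\^opital's rule, $vf(v)/F(v)\to p+1$ both as $v\to0$ and as $|v|\to\infty$. Moreover, $q+c_0=\frac{3p+5}4<p+1$, and $F(v)=O(v^2)$ on bounded sets. Hence
\[
(q+c_0)F(v)-Cv^2\le vf(v)\le CF(v)\qquad\text{for all }v\in\R.
\]
Taking $v=\phi z$ gives \eqref{g1}.

Next, let $\ell=\log(2+\phi^2z^2)$ and $k=\frac{|a|+2}{p-1}$. We have
\[
g=|z|^{p-1}z\Big(\frac\ell s\Big)^a,\qquad \partial_sg=a\,g\,\frac{s\,\partial_s\ell-\ell}{s\,\ell},\qquad \partial_s\ell=2b\,(1-2e^{-\ell}).
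\]
If $|z|\le s^{-k}$, then $\log2\le\ell\le Cs$, and so
\[
|g|+|\partial_sg|\le Cs^{|a|}|z|^p\le Cs^{-2}|z|.
\]
If $s^{-k}\le|z|\le e^m$, put $\mu=\max(\log|z|,0)\in[0,m]$. For large $S$ we have $\phi^2z^2\ge s$, and so
\[
\ell=2\alpha s+2\mu+O(\log s),\qquad s\,\partial_s\ell=2\alpha s+O(1),
\]
with constants depending only on $p$ and $a$. For large $S$, it follows that $\ell$ is comparable to $\mu+s$. Thus $C^{-1}\le\ell/s\le Cm$, and $|g|\le Cm^{|a|}|z|^p$. The terms $2\alpha s$ cancel in $\partial_sg$, which leaves
\[
|\partial_sg|\le C\,\frac{\mu+\log s}{s(\mu+s)}\,|g|\le C\omega_m(s)|g|,
\]
because the fraction increases with $\mu$.

The two cases prove \eqref{g2}. Since $s^{-2}\le\omega_m$, they also show that $|\partial_sg|\le C\omega_m(|g|+|z|)$ for $|z|\le e^m$. Integrating from $0$ to $z$ gives \eqref{g3}.
\end{proof}

\begin{nb}
When $a\le0$, the term $2\mu$ has a favourable sign, and the same computation gives $-\partial_sG\le C\omega_1(G+z^2)$ for all $z\in\R$. Only this side of \eqref{g3} is used in Lemma \ref{len}. In that range, Theorem \ref{tl} therefore follows from the proof of Proposition \ref{pmono} alone, without Theorem \ref{tb}. This sign is the one exploited in \cite{HZ26}.
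\end{nb}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{Blowup for nonlinear hyperbolic equations}, Progr. Nonlinear Differential Equations Appl. 17, Birkh\"auser, Boston, 1995.

\bibitem{AM} C. Antonini and F. Merle, \emph{Optimal bounds on positive blow-up solutions for a semilinear wave equation}, Int. Math. Res. Not. (2001), no. 21, 1141--1167.

\bibitem{AMZ} A. Azaiez, N. Masmoudi and H. Zaag, \emph{Blow-up rate for a semilinear wave equation with exponential nonlinearity in one space dimension}, arXiv:1601.04007.

\bibitem{CF} L. A. Caffarelli and A. Friedman, \emph{Differentiability of the blow-up curve for one dimensional nonlinear wave equations}, Arch. Rational Mech. Anal. 91 (1985), 83--98.

\bibitem{H26} M. A. Hamza, \emph{The blow-up rate for a log non-scaling invariant semilinear wave equation in the conformal regime}, arXiv:2604.05202.

\bibitem{HS} M. A. Hamza and O. Saidi, \emph{The blow-up rate for strongly perturbed semilinear wave equations}, arXiv:1311.7479.

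\bibitem{HZ12} M. A. Hamza and H. Zaag, \emph{A Lyapunov functional and blow-up results for a class of perturbed semilinear wave equations}, Nonlinearity 25 (2012), 2759--2773.

\bibitem{HZ20} M. A. Hamza and H. Zaag, \emph{The blow-up rate for a non-scaling invariant semilinear wave equations}, J. Math. Anal. Appl. 483 (2020); arXiv:1906.12059.

\bibitem{HZ21} M. A. Hamza and H. Zaag, \emph{The blow-up rate for a non-scaling invariant semilinear wave equations in higher dimensions}, Nonlinear Anal. 212 (2021); arXiv:2012.05374.

\bibitem{HZ26} M. A. Hamza and H. Zaag, \emph{Blow-up rate for 1-d semilinear wave equations without scaling invariance at characteristic points}, arXiv:2611.16004.

\bibitem{MZ03} F. Merle and H. Zaag, \emph{Determination of the blow-up rate for the semilinear wave equation}, Amer. J. Math. 125 (2003), 1147--1164.

\bibitem{MZ05} F. Merle and H. Zaag, \emph{On growth rate near the blowup surface for semilinear wave equations}, Int. Math. Res. Not. (2005), no. 19, 1127--1155.

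\bibitem{MZ07} F. Merle and H. Zaag, \emph{Existence and universality of the blow-up profile for the semilinear wave equation in one space dimension}, J. Funct. Anal. 253 (2007), 43--121.

\bibitem{RZ} T. Roy and H. Zaag, \emph{The blow-up rate for a loglog non-scaling invariant semilinear wave equation}, arXiv:2308.12220.

\end{thebibliography}

\end{document}
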